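\documentclass[twoside,a4paper,10pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage{palatino}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Loo}{\mathscr{L}_\infty}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bh}{\mathbf{h}}

\title{A straight-line homotopy for the deformation $\infty$-groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give a short proof of Robert-Nicoud's theorem that the Maurer--Cartan spaces of a filtered homotopy Lie algebra built from polynomial forms and from simplicial cochains are homotopy equivalent. The homotopy is given by one formula, and it is verified using only naturality and the fact that simplicial operators are affine maps.
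\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In characteristic $0$, the deformations of an object are described by the Maurer--Cartan elements of a homotopy Lie algebra, or $\Loo$-algebra, $\g$. Hinich \cite{hinich} organized these elements and the equivalences between them into a simplicial set $\MC_\bullet(\g)$, by taking coefficients in the polynomial differential forms on the simplices. A much smaller simplicial set $\MC(\g\otimes C_\bullet)$ is obtained by using simplicial cochains instead of forms. The Homotopy Transfer Theorem provides maps
\[
P_\bullet:\MC_\bullet(\g)\longrightarrow\MC(\g\otimes C_\bullet)\qquad\text{and}\qquad I_\bullet:\MC(\g\otimes C_\bullet)\longrightarrow\MC_\bullet(\g)\ ,
\]
and the main theorem of Robert-Nicoud's article \cite[Thm. 3.3]{rn} asserts that they are homotopy inverse to each other. The identity $P_\bullet I_\bullet=\id$ is formal, so the content of the theorem concerns the composite $R_\bullet\coloneqq I_\bullet P_\bullet$.

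\medskip

We show that the shape of the complicated formula for $R_\bullet$ plays no role, because of the following general fact.

\medskip

\begin{center}
	\begin{minipage}{0.8\textwidth}
		\begin{center}
			\emph{A natural endomorphism of the functor $\MC_\bullet$ which fixes the vertices is naturally homotopic to the identity.}
		\end{center}
	\end{minipage}
\end{center}

\medskip

To construct the homotopy, we pull a Maurer--Cartan form on $\Delta^n$ back to $\Delta^n\times\Delta^n$ along a straight-line interpolation between the two projections, apply the endomorphism in the second variable, and restrict to the diagonal. The resulting proof has the following features:
\begin{enumerate}
	\item it uses neither the Kan condition nor homotopy groups,
	\item it involves no induction on the filtration and no equation to be solved, and
	\item it produces an explicit simplicial homotopy, which is itself natural in $\g$.
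\end{enumerate}
Its only inputs are Dupont's contraction and the Homotopy Transfer Theorem, both of which are already needed to state the result.

\medskip

Several proofs of the theorem are known. The one in \cite{rn} adapts the inductive method of Dolgushev--Rogers \cite{dr}, and the same article records a shortcut, suggested by a referee, through Berglund's computation of the homotopy groups of $\MC_\bullet(\g)$ \cite{berglund15}. The result also follows from the work of Getzler \cite{getzler09} and Bandiera \cite{bandiera}, and Buijs--F\'elix--Murillo--Tanr\'e \cite{bfmt} obtained it independently for dg Lie algebras. The closest precedent for a direct construction of a homotopy is the local deformation retraction of \v{S}evera--\v{S}ira\v{n} \cite[Sect. 8]{ss}. We compare these approaches with ours in Section \ref{subsect:comparison}.

\medskip

Two ideas in our argument are classical. The statement displayed above is a non-linear relative of the acyclic models theorem of Eilenberg--Mac Lane \cite{em}. Reading a simplex of $\Delta[1]$ as an affine function is the usual way to turn a polynomial homotopy into a simplicial one, as for the singular functor of Morel--Voevodsky \cite[Sect. 2.3]{mv}. To the best of our knowledge, formula (\ref{eq:H}) and its application to the present problem are new.

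\subsection*{Structure of the paper}

Section \ref{sect:background} recalls the definition of $\MC_\bullet(\g)$ and Dupont's contraction. Section \ref{sect:main} contains the statement and the proof of the theorem; the key step is Proposition \ref{prop:homotopy}. In Section \ref{sect:consequences}, on which the proof does not depend, we draw some consequences and discuss the earlier proofs.

\subsection*{Notation and conventions}

The ground field $\KK$ has characteristic $0$. Complexes are $\mathbb{Z}$-graded with differential of degree $1$, and the Koszul sign rule is in force. No boundedness or finiteness assumption is made.

\medskip

An $\Loo$-algebra $(\g,d,\ell_2,\ell_3,\ldots)$ is \emph{filtered} if it comes with subcomplexes $\g=F_1\g\supseteq F_2\g\supseteq\cdots$ such that
\[
\ell_k(F_{r_1}\g,\ldots,F_{r_k}\g)\subseteq F_{r_1+\cdots+r_k}\g\qquad\text{and}\qquad\g\cong\varprojlim_r\g^{(r)}\ ,\quad\text{where }\g^{(r)}\coloneqq\g/F_r\g\ .
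\]
We then write $\MC(\g)$ for the set of $\alpha\in\g^1$ satisfying $d\alpha+\sum_{k\ge2}\frac{1}{k!}\ell_k(\alpha,\ldots,\alpha)=0$. This set is functorial for filtered $\infty$-morphisms, see e.g. \cite{dr}. The word \emph{morphism} on its own means a strict morphism preserving the filtrations, and naturality in $\g$ refers to these morphisms.

\medskip

The simplicial interval $\Delta[1]$ has as $n$-simplices the order-preserving maps $u:[n]\to[1]$. A \emph{homotopy} from $f_0$ to $f_1$ is a simplicial map $H:K\times\Delta[1]\to L$ such that $H(-,u)=f_\varepsilon$ whenever $u$ is constant with value $\varepsilon$.

\section{The deformation \texorpdfstring{$\infty$}{oo}-groupoid} \label{sect:background}

We will need Maurer--Cartan forms on products of simplices, so we set up the definitions for arbitrary affine spaces.

\subsection{Polynomial forms with coefficients}

For a finite-dimensional affine space $X$ over $\KK$, let $\Omega(X)$ be the dg commutative algebra of polynomial differential forms on $X$. It is contravariant for polynomial maps, and $\Omega(X\times Y)=\Omega(X)\otimes\Omega(Y)$. Given a filtered $\Loo$-algebra $\g$, we put
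\[
\g(X)\coloneqq\varprojlim_r\big(\g^{(r)}\otimes\Omega(X)\big)\ .
\]
The kernels of the projections make $\g(X)$ into a filtered $\Loo$-algebra with $\g(X)^{(r)}=\g^{(r)}\otimes\Omega(X)$, and every polynomial map $f:X'\to X$ induces a morphism $f^*:\g(X)\to\g(X')$. Directly from the definition, we have identifications
\begin{equation} \label{eq:product}
	\g(\mathrm{point})=\g\qquad\text{and}\qquad\g(X\times Y)=\big(\g(X)\big)(Y)\ ,
\end{equation}
natural in $\g$, $X$ and $Y$.

\medskip

Let $\Delta^n$ be the affine hyperplane $t_0+\cdots+t_n=1$ of $\KK^{n+1}$, whose vertices are the basis vectors $e_0,\ldots,e_n$. An order-preserving map $\theta:[m]\to[n]$ determines an affine map $\theta:\Delta^m\to\Delta^n$ by $e_j\mapsto e_{\theta(j)}$.

\begin{definition}
	The \emph{Deligne--Hinich $\infty$-groupoid} of $\g$ is the simplicial set $\MC_\bullet(\g)\coloneqq\MC(\g(\Delta^\bullet))$.
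\end{definition}

Equivalently, $\MC_\bullet(\g)=\varprojlim_r\MC(\g^{(r)}\otimes\Omega(\Delta^\bullet))$, which is the form of the definition used in \cite{rn}.

\subsection{Dupont's contraction}

A \emph{contraction} of a complex $V$ onto a complex $W$ consists of chain maps $i:W\to V$ and $p:V\to W$ and a map $h:V\to V$ of degree $-1$ such that
\[
pi=1\ ,\qquad 1-ip=dh+hd\ ,\qquad hi=0\ ,\qquad ph=0\ ,\qquad h^2=0\ .
\]
Let $C_n$ be the finite-dimensional complex of normalized simplicial cochains on the $n$-simplex.

\begin{theorem}[{\cite{dupont}, \cite[Sect. 3]{getzler09}}]
	There are contractions $(i_n,p_n,h_n)$ of $\Omega(\Delta^n)$ onto $C_n$, for $n\ge0$, which commute with the simplicial operators.
\end{theorem}

Here $p_n$ is integration over the faces, $i_n$ is the inclusion of the Whitney forms, and $h_n$ is Dupont's homotopy. We will not need their formul{\ae}. For $n=0$ both complexes are $\KK$, and we have $i_0=p_0=1$ and $h_0=0$.

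\section{Main theorem} \label{sect:main}

We first recall how the maps $I_\bullet$ and $P_\bullet$ are defined. We then state the theorem and prove it.

\subsection{Reminder on homotopy transfer}

Let $V$ be a filtered $\Loo$-algebra, and let $(i,p,h)$ be a filtration-preserving contraction of $V$ onto a complete filtered complex $W$. The $\Loo$-structure of $V$ is a codifferential $d+\delta$ on the coalgebra
\[
S(V)\coloneqq\bigoplus_{k\ge1}\mathrm{Sym}^k(V[1])\ ,
\]
where $\delta$ encodes the brackets $\ell_k$ for $k\ge2$ and strictly lowers the word length. Let $\bi:S(W)\to S(V)$ and $\bp:S(V)\to S(W)$ be obtained by applying $i$, respectively $p$, to every factor.

\medskip

The splitting $V=iW\oplus\ker p$ grades $S(V)$ by the number of factors in $\ker p$, which we call the \emph{weight}. Since $hi=0$ and $ph=0$, the extension $\widetilde{h}$ of $h$ to a derivation of the symmetric algebra preserves the weight and vanishes in weight $0$. We set $\bh\coloneqq\frac{1}{w}\widetilde{h}$ in weight $w\ge1$, and $\bh\coloneqq0$ in weight $0$. This is the usual symmetrization of the homotopy $\sum_j(ip)^{\otimes(j-1)}\otimes h\otimes1^{\otimes(k-j)}$. Indeed, the latter applies $h$ to the first factor lying in $\ker p$, and each of the $w$ such factors comes first in a proportion $1/w$ of all orderings.

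\begin{theorem}[Homotopy Transfer Theorem] \label{thm:HTT}
	Consider the locally finite sums
	\begin{equation} \label{eq:HTT}
		i_\infty\coloneqq\sum_{b\ge0}(-\bh\delta)^b\,\bi\qquad\text{and}\qquad p_\infty\coloneqq\sum_{a\ge0}\bp\,(-\delta\bh)^a\ .
	\end{equation}
	The operator $d+\bp\delta i_\infty$ on $S(W)$ defines a filtered $\Loo$-algebra structure on $W$, for which $i_\infty$ and $p_\infty$ are filtered $\infty$-morphisms extending $i$ and $p$.
\end{theorem}

We refer to \cite{berglund14} and \cite[Sect. 10.3]{lv} for this result. Compatibility with the filtrations holds because every operator in the formul{\ae} respects them, see also \cite[Sect. 1.2]{bandiera}.

\subsection{Statement of the main theorem}

Let $\g$ be a filtered $\Loo$-algebra. Tensoring Dupont's contraction with $\g^{(r)}$ and taking the limit over $r$ gives a contraction of $\g(\Delta^n)$ onto $\g\otimes C_n$. By Theorem \ref{thm:HTT}, the complex $\g\otimes C_n$ becomes a filtered $\Loo$-algebra, and $i_\infty$ and $p_\infty$ induce maps
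\[
I_n:\MC(\g\otimes C_n)\longrightarrow\MC_n(\g)\qquad\text{and}\qquad P_n:\MC_n(\g)\longrightarrow\MC(\g\otimes C_n)\ .
\]
The maps induced by a simplicial operator, or by a morphism $\g\to\g'$, commute with the brackets of $\g(\Delta^\bullet)$ and with the three maps of the contraction. They therefore commute with $\delta$, $\bi$, $\bp$ and $\bh$, and so with all the operators of Theorem \ref{thm:HTT}. Thus $\MC(\g\otimes C_\bullet)$ is a simplicial set depending functorially on $\g$, and $I_\bullet$ and $P_\bullet$ are simplicial maps which are natural in $\g$.

\begin{theorem} \label{thm:main}
	For every filtered $\Loo$-algebra $\g$, we have $P_\bullet I_\bullet=\id$, and there is a homotopy from the identity of $\MC_\bullet(\g)$ to $I_\bullet P_\bullet$ which is natural in $\g$. In particular, $P_\bullet$ and $I_\bullet$ are mutually inverse homotopy equivalences, and give a natural weak equivalence
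	\[
	\MC_\bullet(\g)\simeq\MC(\g\otimes C_\bullet)\ .
	\]
\end{theorem}

\subsection{Proof of the main theorem}

Apart from naturality, we use only two properties of $I_\bullet$ and $P_\bullet$. Both are well known, cf. \cite[Sect. 3.3]{rn}, and we include their verification.

\begin{lemma} \label{lemma:formal}
	We have $P_\bullet I_\bullet=\id$ and $I_0P_0=\id$.
\end{lemma}

\begin{proof}
	The map $\bi$ lands in weight $0$ and $\bp$ vanishes in positive weight, so $\bh\bi=0$ and $\bp\bh=0$. The square of the odd derivation $\widetilde{h}$ is the derivation extending $h^2=0$, so $\bh^2=0$. Hence $\bp(-\delta\bh)^a(-\bh\delta)^b\bi$ vanishes unless $a=b=0$, and $p_\infty i_\infty=\bp\bi=1$. This gives the first identity. In simplicial degree $0$ we have $\bi=\bp=1$ and $\bh=0$, so that $i_\infty=p_\infty=1$. This gives the second one.
\end{proof}

The next result is the heart of the proof. It makes no reference to homotopy transfer.

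\begin{proposition} \label{prop:homotopy}
	Suppose that we are given simplicial maps $T^\g_\bullet:\MC_\bullet(\g)\to\MC_\bullet(\g)$, natural in the filtered $\Loo$-algebra $\g$, such that $T^\g_0=\id$ for all $\g$. Then there is a homotopy from the identity to $T^\g_\bullet$ which is natural in $\g$.
\end{proposition}

\begin{proof}
	For any affine space $X$, we have $\MC(\g(X\times\Delta^n))=\MC_n(\g(X))$ by (\ref{eq:product}). The map $T_n^{\g(X)}$ thus acts on the Maurer--Cartan forms on $X\times\Delta^n$. Since $T$ is natural and simplicial, we have
	\begin{equation} \label{eq:natural}
		(f\times\theta)^*\,T_n^{\g(X)}=T_m^{\g(X')}\,(f\times\theta)^*
	\end{equation}
	for every polynomial map $f:X'\to X$ and every order-preserving map $\theta:[m]\to[n]$.

	\medskip

	We regard a simplex $u:[n]\to[1]$ of $\Delta[1]$ as the affine function $u:\Delta^n\to\KK$ taking the value $u(j)$ at the vertex $e_j$, and we consider the polynomial map
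	\[
	\mu_u:\Delta^n\times\Delta^n\longrightarrow\Delta^n\ ,\qquad\mu_u(x,y)\coloneqq\big(1-u(x)\big)\,x+u(x)\,y\ .
	\]
	Writing $\diag:\Delta^n\to\Delta^n\times\Delta^n$ for the diagonal, we define for $\alpha\in\MC_n(\g)$
	\begin{equation} \label{eq:H}
		\boxed{\ H(\alpha,u)\coloneqq\diag^*\,T_n^{\g(\Delta^n)}\,\mu_u^*\,\alpha\ .\ }
	\end{equation}
	Each of the three maps in this formula sends Maurer--Cartan elements to Maurer--Cartan elements and is natural in $\g$. So $H(\alpha,u)$ lies in $\MC_n(\g)$, and $H$ is natural in $\g$.

	\medskip

	\textit{The map $H$ is simplicial:} Let $\theta:[m]\to[n]$ be order-preserving. The map $\theta:\Delta^m\to\Delta^n$ is affine, so
	\[
	\mu_u(\theta x,\theta y)=\big(1-u(\theta x)\big)\,\theta x+u(\theta x)\,\theta y=\theta\big(\mu_{u\theta}(x,y)\big)\ .
	\]
	Using first $\diag\circ\theta=(\theta\times\theta)\circ\diag$, then (\ref{eq:natural}), and then this identity, we find
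	\begin{align*}
		\theta^*H(\alpha,u)&=\diag^*\,(\theta\times\theta)^*\,T_n^{\g(\Delta^n)}\,\mu_u^*\,\alpha\\
		&=\diag^*\,T_m^{\g(\Delta^m)}\,(\theta\times\theta)^*\,\mu_u^*\,\alpha\\
		&=\diag^*\,T_m^{\g(\Delta^m)}\,\mu_{u\theta}^*\,\theta^*\alpha\ =\ H(\theta^*\alpha,u\theta)\ .
	\end{align*}

	\textit{The map $H$ has the required ends:} Let $c:\Delta^n\to\Delta^0$ be the map to the point. If $u$ is constant with value $0$, then $\mu_u$ is the first projection $1\times c$, and (\ref{eq:natural}) gives
	\[
	H(\alpha,u)=\diag^*\,(1\times c)^*\,T_0^{\g(\Delta^n)}\alpha=T_0^{\g(\Delta^n)}\alpha=\alpha\ .
	\]
	Here $\alpha$ is viewed as a vertex of $\MC_\bullet(\g(\Delta^n))$. If $u$ is constant with value $1$, then $\mu_u$ is the second projection $c\times1$, and (\ref{eq:natural}) gives
	\[
	H(\alpha,u)=\diag^*\,(c\times1)^*\,T_n^{\g(\Delta^0)}\alpha=T_n^{\g}\alpha\ .\qedhere
	\]
\end{proof}

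\begin{proof}[Proof of Theorem \ref{thm:main}]
	By Lemma \ref{lemma:formal}, we have $P_\bullet I_\bullet=\id$, and the natural endomorphism $I_\bullet P_\bullet$ of $\MC_\bullet$ fixes the vertices. Proposition \ref{prop:homotopy} gives a natural homotopy from the identity to $I_\bullet P_\bullet$. Finally, a simplicial homotopy equivalence realizes to a homotopy equivalence of spaces, so it is a weak equivalence.
\end{proof}

\section{Consequences and comparison} \label{sect:consequences}

We close with some complements to the theorem, followed by a discussion of the other proofs.

\subsection{Consequences of the explicit homotopy}

\begin{remark}
	If $\alpha\in\MC_n(\g)$ is a degeneracy of a vertex, then $\mu_u^*\alpha$ does not depend on $u$, and so $H(\alpha,u)=\alpha$ for all $u$. The homotopy is therefore pointed for all choices of basepoint at once.
\end{remark}

\begin{remark}
	A filtered $\infty$-morphism $\Phi:\g\rightsquigarrow\g'$ acts on the small models by $\Phi_C\coloneqq P_\bullet\MC_\bullet(\Phi)I_\bullet$. Composing with $H$ gives explicit homotopies from $P_\bullet\MC_\bullet(\Phi)$ to $\Phi_CP_\bullet$ and from $\MC_\bullet(\Phi)I_\bullet$ to $I_\bullet\Phi_C$.
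\end{remark}

Getzler's $\infty$-groupoid $\gamma_\bullet(\g)$ consists of the simplices of $\MC_\bullet(\g)$ annihilated by Dupont's homotopy. We recover his comparison theorem \cite{getzler09}, together with a natural homotopy. A natural retraction onto $\gamma_\bullet(\g)$, interpreted as a higher holonomy, is also studied in \cite{getzler24}.

\begin{corollary}
	The inclusion $\gamma_\bullet(\g)\subseteq\MC_\bullet(\g)$ is a homotopy equivalence, with inverse and homotopies natural in $\g$.
\end{corollary}

\begin{proof}
	The map $I_\bullet$ is an isomorphism from $\MC(\g\otimes C_\bullet)$ onto $\gamma_\bullet(\g)$ by \cite[Thm. 1.13]{bandiera}, whose proof is purely algebraic. Now apply Theorem \ref{thm:main}.
\end{proof}

In the same way, when $\g$ is a complete dg Lie algebra, the isomorphism $\MC(\g\otimes C_\bullet)\cong\hom_{\mathsf{dgLie}}(\mathfrak{mc}_\bullet,\g)$ of \cite[Thm. 5.2]{rn} turns Theorem \ref{thm:main} into the statement that the cosimplicial dg Lie algebra $\mathfrak{mc}_\bullet$ defined there represents $\MC_\bullet$ up to natural homotopy equivalence, cf. \cite[Cor. 5.3]{rn}.

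\subsection{Comparison with the earlier proofs} \label{subsect:comparison}

The proof in \cite{rn} shows that $R_\bullet=I_\bullet P_\bullet$ induces bijections on homotopy groups. It settles the abelian case with Moore complexes, changes basepoints by twisting, climbs the tower of the $\MC_\bullet(\g^{(r)})$ using the fibration theorem of Hinich and Getzler and long exact sequences, and passes to the limit in a model category of towers. The shortcut mentioned at the end of \cite[Sect. 3]{rn} replaces most of these steps by Berglund's theorem \cite[Thm. 1.1]{berglund15}, which identifies the homotopy groups of $\MC_\bullet(\g)$ with homology groups of $\g$. The homotopy-theoretic work is then done in the proof of that theorem. The argument of \cite{bfmt} also starts from the Kan property of the two simplicial sets.

\medskip

A second route goes through the formal Kuranishi theorem of Getzler and Bandiera \cite[Thm. 1.13]{bandiera}. It identifies $\MC_\bullet(\g)$ with the product of $\MC(\g\otimes C_\bullet)$ and a simplicial vector space, after which one can either contract that vector space or invoke Getzler's comparison theorem. To obtain this identification, one solves a non-linear fixed-point equation by successive approximation, and shows by further inductions that the solution is unique and satisfies the Maurer--Cartan equation. The deformation retraction of \v{S}evera--\v{S}ira\v{n} \cite[Thm. 8.2]{ss}, constructed for dg manifolds, similarly rests on the local inversion of a non-linear map.

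\medskip

Formula (\ref{eq:H}) avoids both kinds of work, because it is a composite of three maps already known to preserve Maurer--Cartan elements. What makes this possible is that $R_\bullet$ is used for the algebras $\g(\Delta^n)$, and not only for $\g$ itself.

\begin{thebibliography}{BFMT17}

\bibitem[Ban17]{bandiera}
R.~Bandiera, \emph{Descent of Deligne--Getzler $\infty$-groupoids}, arXiv:1705.02880.

\bibitem[Ber14]{berglund14}
A.~Berglund, \emph{Homological perturbation theory for algebras over operads}, Algebr. Geom. Topol. \textbf{14} (2014), 2511--2548.

\bibitem[Ber15]{berglund15}
A.~Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras}, Homology Homotopy Appl. \textbf{17} (2015), 343--369.

\bibitem[BFMT17]{bfmt}
U.~Buijs, Y.~F\'elix, A.~Murillo, and D.~Tanr\'e, \emph{The infinity Quillen functor, Maurer--Cartan elements and DGL realizations}, arXiv:1702.04397.

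\bibitem[DR15]{dr}
V.~A. Dolgushev and C.~L. Rogers, \emph{A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras}, J. Algebra \textbf{430} (2015), 260--302.

\bibitem[Dup76]{dupont}
J.~L. Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology \textbf{15} (1976), 233--245.

\bibitem[EM53]{em}
S.~Eilenberg and S.~Mac Lane, \emph{Acyclic models}, Amer. J. Math. \textbf{75} (1953), 189--199.

\bibitem[Get09]{getzler09}
E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. (2) \textbf{170} (2009), 271--301.

\bibitem[Get24]{getzler24}
E.~Getzler, \emph{Higher holonomy for curved $L_\infty$-algebras 1: simplicial methods}, arXiv:2408.11157.

\bibitem[Hin97]{hinich}
V.~Hinich, \emph{Descent of Deligne groupoids}, Internat. Math. Res. Notices (1997), no.~5, 223--239.

\bibitem[LV12]{lv}
J.-L. Loday and B.~Vallette, \emph{Algebraic Operads}, Grundlehren der mathematischen Wissenschaften \textbf{346}, Springer, 2012.

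\bibitem[MV99]{mv}
F.~Morel and V.~Voevodsky, \emph{$\mathbb{A}^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[RN19]{rn}
D.~Robert-Nicoud, \emph{Representing the deformation $\infty$-groupoid}, Algebr. Geom. Topol. \textbf{19} (2019), no.~3; arXiv:1702.02529.

\bibitem[\v{S}\v{S}15]{ss}
P.~\v{S}evera and M.~\v{S}ira\v{n}, \emph{Integration of differential graded manifolds}, arXiv:1506.04898.

\end{thebibliography}

\end{document}
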